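\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
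\newcommand{\one}{\mathbf{1}}
\newcommand{\tk}{\widetilde{k}}

\DeclareMathOperator{\rG}{G}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title{The weak Greenberg conjecture for large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we prove the weak form of Greenberg's Generalized Conjecture for all number fields containing a certain field of degree $518$: the unramified Iwasawa module of the compositum of their $\Z_p$-extensions has a non-zero pseudo-null submodule. No hypothesis is made on class groups, on Iwasawa invariants or on Leopoldt's defect. The proof shows that the conjecture itself holds after localization at the trivial character, by bounding the dimension of the locus of $\Z_p$-extensions along which Gross' regulator degenerates.
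\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a number field $k$ of degree $n$, and write $\tk$ for the compositum of all $\Z_p$-extensions of $k$, so that $\Gamma=\Gal(\tk/k)\simeq\Z_p^d$. The Galois group $X$ of the maximal unramified abelian pro-$p$ extension of $\tk$ is a finitely generated torsion module over $\Lambda=\Z_p[[\Gamma]]$ (see \cite{greenberg73}). Greenberg's Generalized Conjecture \cite[Conj.~3.5]{greenberg01} predicts that $X$ is pseudo-null, i.e.\ that its annihilator has height at least $2$. The \emph{weak form} of the conjecture, formulated by Wingberg \cite{wingberg} (see also \cite{murakami,yanagisawa}), asserts that $X$ is either zero or has a non-zero pseudo-null submodule.

The full conjecture is known for imaginary quadratic fields of class number prime to $p$ by Minardi \cite{minardi}, for certain cyclotomic fields by McCallum \cite{mccallum} and Sharifi \cite{sharifi}, and for certain CM fields by Fujii \cite{fujii}, while Nguyen Quang Do \cite{nguyen} has given criteria for more general imaginary fields. For the weak form, Murakami \cite{murakami} found sufficient conditions over imaginary quadratic fields, and Yanagisawa \cite{yanagisawa} recently related it, over CM fields, to Iwasawa modules with restricted ramification. These results require information on class groups or on Iwasawa modules, which has to be supplied field by field.

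We prove the weak form for all sufficiently large number fields. More precisely, we construct a field $k_0$ of degree $518$, depending only on $p$, such that for \emph{every} number field $k\supseteq k_0$ the maximal pseudo-null submodule $X^{(2)}$ of $X$ satisfies
\[
X^{(2)}_{\ga}=X_{\ga}\qquad\text{and}\qquad \rk_{\Z_p}\big(X^{(2)}/\ga X^{(2)}\big)>\frac{n^2}{9},
\]
where $\ga$ is the augmentation ideal of $\Lambda$ (Theorem~\ref{thm:main}). The equality is Greenberg's Generalized Conjecture localized at the trivial character, and it says that the characteristic power series of $X$ has a non-zero constant term. The extension $k/k_0$ need not be Galois, $p$ may be $2$, and $p$ may divide the class number or the discriminant of $k$. By enlarging $k_0$ one can replace the height $2$ by any given integer, or treat at once a set of primes of density arbitrarily close to $1$ (see \S\ref{sec:varying}). We do not obtain the weak form for every pair $(k,p)$. In particular, we say nothing about fields with a real place, or about primes which split completely in $k$.

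The link with $p$-adic regulators is as follows. Each additive character $\ell$ of $\Gamma$ has a regulator map $\sL_\ell$ on the $p$-units of $k$, introduced by Gross \cite{gross} in the cyclotomic case. Its rank can drop, as Kisilevsky \cite{kisilevsky} discovered, and the characters for which this happens form an algebraic cone $\sD$, studied by Jaulent and Sands \cite{jaulent-sands}, Kataoka \cite{kataoka} and Maksoud \cite{maksoud}. We show in \S\ref{sec:cone} that $\sD$ contains the tangent cone of the support of $X$ at the trivial character. Since $X_\ga\ne0$ when $k$ is totally imaginary with small local degrees at $p$ (see \S\ref{sec:coinvariants}), the problem is to prove that $\sD$ has codimension at least $2$.

The matrix of $\sL_\ell$ is arbitrarily large, and the theorem of Waldschmidt and Roy guarantees in general only half of the expected rank of a matrix of logarithms. We get around this by differentiating with respect to $\ell$. A component of $\sD$ of small codimension yields a partition of the primes above $p$ for which the regulators of \emph{all} characters, taken together, have small rank (Proposition~\ref{prop:partition}). Half of the expected rank is enough to rule this out, provided that one has a sufficient supply of explicit characters. These come from $k_0$, and they are of two kinds: logarithms of algebraic Hecke characters of a CM subfield (\S\ref{sec:CM}), and characters built from the slopes of units in an abelian extension of an imaginary quadratic field (\S\ref{sec:dihedral}).

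Finally, we point out that a proof of the algebraic independence of $p$-adic logarithms, with the conjectures of Leopoldt and of Gross--Kuz'min as consequences, has very recently been announced (see the account in \cite{feng}). We make no use of it. The Gross--Kuz'min Conjecture says that the cyclotomic character lies outside $\sD$, which does not prevent $\sD$ from containing a hyperplane (see Remark~\ref{rem:hyperplane}).

\section{The degeneracy locus of Gross' regulator}

We view $\Qb$ as a subfield of $\C$, with complex conjugation $\tau\in\rG_\Q=\Gal(\Qb/\Q)$, and as a subfield of $\Qb_p$, with decomposition group $\rG_p\subset\rG_\Q$. The valuation and the logarithm on $\Qb_p^\times$ are normalized by $\ord_p(p)=1$ and $\log_p(p)=0$.

Let $S$ be the set of primes of $k$ above $p$ and $\Sigma$ the set of embeddings $k\hookrightarrow\Qb$. The embeddings inducing a given $v\in S$ form a $\rG_p$-orbit $\Sigma_v$ of size $n_v=[k_v:\Q_p]$, and we regard functions on $S$ as functions on $\Sigma$. We write $f_v$ for the residue degree of $v$ and $\ord_v:k_v^\times\twoheadrightarrow\Z$ for its valuation.

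\subsection{Additive characters}

\subsubsection{Class field theory}
Put $L=\Hom_{\Z_p}(\Gamma,\Qb_p)$. For $v\in S$, the space $L_v=\Hom_{\mathrm{cont}}(k_v^\times,\Q_p)\otimes\Qb_p$ has a basis consisting of $\ord_v$ and the maps $\log_p\circ\,\sigma$ with $\sigma\in\Sigma_v$. Functions $x:S\to\Qb_p$ act componentwise on $L_S=\bigoplus_{v\in S}L_v$. Let
\[
E=\cO_k^\times\otimes\Q\ \subseteq\ U=\cO_k[\tfrac1p]^\times\otimes\Q .
\]
As $\tk/k$ is unramified outside $p$ and the class group of $k$ is finite, the reciprocity maps give an exact sequence
\begin{equation}\label{eq:CFT}
0\longrightarrow L\longrightarrow L_S\xrightarrow{\ R\ }\Hom(U,\Qb_p),\qquad R(\lambda)(u)=\sum_{v\in S}\lambda_v(u).
\end{equation}
We identify $\ell\in L$ with its image $(\ell_v)_{v\in S}$.

\subsubsection{Types}
For each $v\in S$ choose $\pi_v\in U$ with divisor $v$, so that $U$ is spanned by $E$ and the $\pi_v$. For a function $a:\Sigma\to\Qb_p$ and $u\in U$ we put
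\[
\langle a,u\rangle=\sum_{\sigma\in\Sigma}a(\sigma)\log_p(\sigma u).
\]
We call $a$ a \emph{type} if $\langle a,E\rangle=0$. By \eqref{eq:CFT}, a type defines an element $\ell(a)\in L$ with components
$\ell(a)_v=\sum_{\sigma\in\Sigma_v}a(\sigma)\log_p\circ\,\sigma-\langle a,\pi_v\rangle\ord_v$. For any function $x$ on $S$ one then has
\begin{equation}\label{eq:type}
R\big(x\,\ell(a)\big)(u)=\langle xa,u\rangle-\sum_{v\in S}x(v)\langle a,\pi_v\rangle\ord_v(u).
\end{equation}

\subsubsection{The regulator}
The regulator map of $\ell\in L$ is
\[
\sL_\ell:U\otimes\Qb_p\longrightarrow\Qb_p^{\,S},\qquad u\mapsto(\ell_v(u))_{v\in S}.
\]
By \eqref{eq:CFT}, the linear relations between its coordinates are the functions $x$ such that $x\ell\in L$. These always include the constants.

\begin{definition}
The \emph{degeneracy locus} is the Zariski closed cone
\[
\sD=\{\ell\in L\mid\rk\sL_\ell<|S|-1\}=\{\ell\in L\mid x\ell\in L\text{ for some non-constant }x\}.
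\]
\end{definition}

If $|S|\geqslant2$, then $\sD$ contains every $\ell$ having a zero component.

\subsection{Partitions}
Write $\one_P$ for the characteristic function of $P\subseteq S$. To a partition $\sP$ of $S$ into non-empty subsets we attach the integer
\[
\rho(\sP)=\dim\sum_{P\in\sP}R(\one_PL)=\dim\Big(\sum_{P\in\sP}\one_PL\Big)\Big/L .
\]
For $c=1$, the next statement follows from Lov\'asz's theorem on generic hyperplane sections of a family of subspaces \cite{lovasz}.

\begin{proposition}\label{prop:partition}
Let $c\geqslant1$ be an integer. If $\rho(\sP)\geqslant c\,(|\sP|-1)$ for every partition $\sP$ of $S$, then $\sD$ has codimension at least $c$ in $L$.
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $\sD$, of codimension $\kappa$. The relations between the coordinates of the regulator at the generic point of $Z$ form a space of dimension at least $2$. Hence there are rational functions $(\xi_v)_{v\in S}$ on $Z$, not all equal, such that
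\begin{equation}\label{eq:section}
(\xi_v(z)z_v)_{v\in S}\in L
\end{equation}
for all $z$ in a dense open subset of $Z$. Let $\sP$ be the partition for which $v$ and $w$ lie in the same part if and only if $\xi_v=\xi_w$, and put $r=|\sP|\geqslant2$. Choose a smooth point $\ell$ of that open subset at which the function $x:v\mapsto\xi_v(\ell)$ takes $r$ distinct values. Let $T\subseteq L$ be the tangent space of $Z$ at $\ell$, and let $N\subseteq L_S$ be the span of the vectors $\one_P\ell$ for $P\in\sP$.

Differentiating \eqref{eq:section} in a direction $t\in T$ gives $xt+x'\ell\in L$, where $x'$ is constant on each part. Thus $xT\subseteq L+N$, and clearly $xN\subseteq N$. Consider the increasing sequence of subspaces of $L_S$ given by
\[
V_{-1}=T+N,\qquad V_0=L+N,\qquad V_{i+1}=V_i+xV_i\quad(i\geqslant0).
\]
For every $i\geqslant0$ we have $xV_{i-1}\subseteq V_i$, so that multiplication by $x$ induces a surjection $V_i/V_{i-1}\twoheadrightarrow V_{i+1}/V_i$. All these quotients therefore have dimension at most $\dim V_0/V_{-1}\leqslant\kappa$.

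The map $y\mapsto y\ell$ sends the $r$-dimensional space of functions constant on each part onto $V_0/L$, and it kills $1$ and $x$. Hence $\dim V_0/L\leqslant r-2$. Finally, each $\one_P$ is a polynomial in $x$ of degree at most $r-1$, so $\one_PL\subseteq V_{r-1}$. We obtain
\[
c\,(r-1)\leqslant\rho(\sP)\leqslant(r-2)+\kappa\,(r-1)<(\kappa+1)(r-1),
\]
and so $\kappa\geqslant c$.
\end{proof}

\subsection{Matrices of logarithms}
Let $\bL\subset\Qb_p$ be the $\Qb$-span of $\log_p(\Qb^\times)$. We use two results from transcendence theory. The first is Brumer's theorem \cite{brumer}. The second is Roy's extension \cite[Cor.~1]{roy} of a theorem of Waldschmidt \cite{waldschmidt}. Both are recalled in \cite[\S2]{maksoud}.

\begin{theorem}[Baker--Brumer]\label{thm:BB}
The kernel of $\log_p:\Qb^\times\otimes_\Z\Qb\to\bL$ is the line spanned by $p\otimes1$.
\end{theorem}

\begin{theorem}[Waldschmidt--Roy]\label{thm:WR}
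Let $A$ be an $r\times s$ matrix with entries in $\bL$, where $r,s\geqslant1$. For a non-zero space $Y\subseteq\Qb^r$ of row vectors, let $s(Y)$ be the codimension in $\Qb^s$ of the space of columns $z$ with $YAz=0$, and put $\theta=\min_Ys(Y)/\dim Y$. Then
\[
\rk A\geqslant\frac{\theta}{1+\theta}\,r .
\]
\end{theorem}

We call \emph{substitution} a homomorphism $\vartheta:\Qb^\times\to\R$ such that $\vartheta(p)=0$. By Theorem~\ref{thm:BB} it defines a $\Qb$-linear map $\bL\to\C$ sending $\log_p(\alpha)$ to $\vartheta(\alpha)$. We denote this map by $\vartheta$ as well, and apply it to matrices entry by entry. The following consequences of Theorem~\ref{thm:WR} are standard.

\begin{lemma}\label{lem:rank}
Let $A$ be a matrix with $r$ rows and with entries in $\bL$.
\begin{enumerate}[(i)]
\item For every substitution $\vartheta$ one has $\rk A\geqslant\frac12\rk\vartheta(A)$.
\item If, for every non-zero $y\in\Qb^r$, the entries of $yA$ span a $\Qb$-vector space of dimension greater than $r(r-1)$, then $\rk A=r$.
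\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing to a submatrix, we may assume that $\vartheta(A)$ is invertible. As $YAz=0$ implies $Y\vartheta(A)z=0$, we have $s(Y)\geqslant\dim Y$ for all $Y$, that is, $\theta\geqslant1$.

(ii) Here $s(Y)>r(r-1)$ for all $Y$, hence $\theta>r-1$ and $\rk A>r-1$.
\end{proof}

\subsection{Characters of large fields}

\subsubsection{The auxiliary subfields}

\begin{definition}\label{def:large}
Let $c\geqslant2$ be an integer. We say that $k$ is \emph{$c$-large at $p$} if it contains
\begin{enumerate}[(i)]
\item a dihedral extension $H/\Q$ of degree $2h$, with $h\geqslant4c-1$ odd, whose quadratic subfield $K$ is imaginary and whose decomposition group at $p$ is $C=\Gal(H/K)$, and
\item a cyclic extension $F/\Q$ of prime degree $m\geqslant(2c-1)(8c-5)$ in which $p$ splits completely.
\end{enumerate}
\end{definition}

The fields $H$ and $F$ are linearly disjoint, since the maximal abelian subfield of $H$ is $K$. For $c=2$ one can take $h=7$ and $m=37$, and then $HF$ has degree $518$.

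\begin{lemma}\label{lem:exist}
Fields $H$ and $F$ as in Definition~\ref{def:large} exist for all $p$, $c$, $h$ and $m$. Moreover, $K$ can be any imaginary quadratic field in which $p$ splits.
\end{lemma}

\begin{proof}
Write $p\cO_K=\gp\bar\gp$. As $h$ is odd, the Grunwald--Wang Theorem \cite[Chap.~IX, \S2]{NSW} provides a character $\varphi$ of $\Gal(\Qb/K)$ of order $h$ which is unramified of order $h$ at $\gp$ and trivial at $\bar\gp$. The quotient of $\varphi$ by its conjugate under $\tau$ cuts out a suitable $H$. Next, choose two primes congruent to $1$ modulo $m$ and different from $p$. The corresponding cyclotomic fields give an extension of $\Q$ with group $(\Z/m\Z)^2$, unramified at $p$. Take for $F$ the fixed field of a subgroup of order $m$ containing the Frobenius at $p$.
\end{proof}

\begin{notation}\label{nota}
For the rest of this section $k$ is $c$-large at $p$. Put $k_0=HF$ and $\Delta=\Gal(F/\Q)$, so that $\Gal(k_0/K)=C\times\Delta$. An element $\sigma$ of $\Sigma$ or of $\rG_\Q$ has restrictions $\sigma_H\in\Gal(H/\Q)$ and $\sigma_F\in\Delta$. Its sign $\varepsilon(\sigma)$ is $1$ if $\sigma_H\in C$ and $-1$ otherwise.

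The image of $\rG_p$ in $\Gal(k_0/\Q)$ is $C$. Hence $\sigma_F$ and $\varepsilon(\sigma)$ are constant on each $\Sigma_v$, and we denote their values by $v_F$ and $\varepsilon(v)$. For the same reason, $\sigma\mapsto\sigma_H$ maps $\Sigma_v$ onto a coset of $C$, with fibres of equal size. For $P\subseteq S$ we let $t(P)=|\{v_F\mid v\in P\}|$, which is the number of primes of $F$ lying below $P$.
\end{notation}

We will use the substitutions
\[
\vartheta_\infty(\alpha)=\log|\alpha|-\ord_p(\alpha)\log p,\qquad
\vartheta_g(\alpha)=\int_{s_F=g}\varepsilon(s)\ord_p(s\alpha)\,ds\quad(g\in\Delta),
\]
where $ds$ is the invariant probability measure on the coset $\{s\in\rG_\Q\mid s_F=g\}$. For $\sigma\in\Sigma$, the embedding $s\sigma$ is equidistributed among the $n/m$ elements of $\Sigma$ restricting to $g\sigma_F$. It follows that, for $u\in U$,
\begin{equation}\label{eq:theta}
\vartheta_g(\sigma u)=\varepsilon(\sigma)\,\frac mn\sum_{w\in S,\ w_F=g\sigma_F}\varepsilon(w)f_w\ord_w(u).
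\end{equation}

\subsubsection{CM types}\label{sec:CM}
For $q\in\Delta$, let $a_q(\sigma)=\varepsilon(\sigma)$ if $\sigma_F=q$, and $a_q(\sigma)=0$ otherwise. If $u$ is a unit of $k$, then $\langle a_q,u\rangle=\log_p(u'/\tau u')$, where $u'$ is a conjugate of the norm of $u$ to the CM field $KF$. As $u'/\tau u'$ is a root of unity, $a_q$ is a type. By \eqref{eq:type}, the linear forms
\[
\Phi_{P,q}=R\big(\one_P\,\ell(a_q)\big)\in R(\one_PL)\qquad(P\subseteq S,\ q\in\Delta)
\]
take values in $\bL$ on $U$.

\begin{lemma}\label{lem:CM}
Let $\sP$ be a partition of $S$ and let $P_0\in\sP$ be a part for which $t(P_0)$ is maximal. There exists $g\in\Delta$ such that the matrix $\big(\vartheta_g(\Phi_{P,q}(\pi_w))\big)$, with rows indexed by $(P,q)\in\sP\times\Delta$ and columns by $w\in S$, has rank at least $\sum_{P\ne P_0}t(P)$.
\end{lemma}

\begin{proof}
Let $x:S\to\Q$ be constant on each part, and let $\bar x(q)$ be its mean value on $\{\sigma\in\Sigma\mid\sigma_F=q\}$. By \eqref{eq:type} we have $R(x\,\ell(a_q))(\pi_w)=\langle(x-x(w))a_q,\pi_w\rangle$, and \eqref{eq:theta} gives
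\[
\vartheta_g\Big(R\big(x\,\ell(a_q)\big)(\pi_w)\Big)=
\begin{cases}
\varepsilon(w)f_w\,\big(\bar x(q)-x(w)\big)&\text{if }w_F=gq,\\
0&\text{otherwise.}
\end{cases}
\]
The matrix is thus block diagonal, with one block for each $q\in\Delta$. Let $\sP_q$ be the (non-empty) set of parts containing a prime $v$ with $v_F=q$. The rank of the block of $q$ is the rank of the family of linear forms $x\mapsto\bar x(q)-x(P)$, for $P\in\sP_{gq}$. Now $\bar x(q)$ is a combination of the values $x(P)$, $P\in\sP_q$, with positive coefficients. That rank is therefore at least $|\sP_{gq}|-1$, and it equals $|\sP_{gq}|$ unless $\sP_q\subseteq\sP_{gq}$. Since $\sum_q|\sP_q|=\sum_Pt(P)$, the whole matrix has rank at least
\[
\sum_{P\in\sP}t(P)-\nu(g),\qquad\text{where }\nu(g)=\big|\{q\in\Delta\mid\sP_q\subseteq\sP_{gq}\}\big|.
\]
Fix $q$ and choose $P\in\sP_q$. The inclusion $\sP_q\subseteq\sP_{gq}$ forces $P\in\sP_{gq}$, which holds for exactly $t(P)\leqslant t(P_0)$ elements $g$. Hence $\sum_g\nu(g)\leqslant m\,t(P_0)$, and $\nu(g)\leqslant t(P_0)$ for some $g$.
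\end{proof}

\subsubsection{Dihedral types}\label{sec:dihedral}
Lemma~\ref{lem:CM} draws little from the parts with small $t(P)$. For these we use the remaining types of $k_0$, whose values are themselves logarithms. Let $W$ be the space of functions $b:\Gal(H/\Q)\to\Q$ having sum zero on each of the two cosets of $C$. We regard $b\in W$ as the function $\sigma\mapsto b(\sigma_H)$ on $\Sigma$. It has sum zero on every $\Sigma_v$, by Notation~\ref{nota}.

\begin{lemma}\label{lem:dihedral}
Let $P\subseteq S$ satisfy $1\leqslant t(P)\leqslant2c-1$ and let $b\in W$. Then the linear form $\Psi_{P,b}:u\mapsto\langle\one_Pb,u\rangle$ on $U$ belongs to $R(\one_PL)$.
\end{lemma}

\begin{proof}
We first construct some types. By Dirichlet's Unit Theorem, each non-trivial character $\psi$ of $C\times\Delta$ occurs exactly once in $\cO_{k_0}^\times\otimes\Qb$, and the trivial one does not occur. Let $u_\psi$ be an eigenvector for $\psi$, and put $\alpha_\psi=\log_p(u_\psi)$ and $\beta_\psi=\log_p(\tau u_\psi)$. The ratio $-\alpha_\psi/\beta_\psi$ is the slope of $\psi$ in the sense of Betina and Dimitrov \cite[\S1.1]{betina-dimitrov}. As in \cite[\S3.2.3]{dimitrov-maksoud}, it determines the line orthogonal to the $\psi$-units. Namely, define $a_\psi$ on $\Gal(k_0/\Q)$ by
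\[
a_\psi(s)=\psi(s)^{-1}\beta_\psi,\qquad a_\psi(\tau s)=-\psi(s)^{-1}\alpha_\psi\qquad(s\in C\times\Delta).
\]
For the field $k_0$ we have
$\langle a_\psi,u_{\psi'}\rangle=(\beta_\psi\alpha_{\psi'}-\alpha_\psi\beta_{\psi'})\sum_s\psi(s)^{-1}\psi'(s)=0$
for all $\psi'$, so $a_\psi$ is a type. Suppose that $\psi$ is non-trivial on $C$. Then $a_\psi$ is also orthogonal to the $p$-units of $KF$. Together with the units of $k_0$, these span $\cO_{k_0}[\frac1p]^\times\otimes\Q$, because no prime above $p$ splits in $k_0/KF$. Pulling $a_\psi$ back to $\Sigma$ and taking norms from $k$ to $k_0$, we get
\begin{equation}\label{eq:orth}
\langle a_\psi,U\rangle=0\qquad\text{if }\psi_{|C}\ne1 .
\end{equation}

Put $B=\{v_F\mid v\in P\}$ and $t=|B|=t(P)$, and fix a non-trivial character $\chi$ of $C$. Consider the $2t$-dimensional space of functions on $\Gal(H/\Q)\times B$ of the form
\begin{equation}\label{eq:chi-space}
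(s,q)\mapsto\chi(s)^{-1}y_q,\qquad(\tau s,q)\mapsto\chi(s)^{-1}z_q\qquad(s\in C,\ q\in B),
\end{equation}
with $y_q,z_q\in\Qb_p$. We claim that it is spanned by the restrictions of the $a_{\chi\eta}$, where $\eta$ runs over the characters of $\Delta$. These restrictions have coordinates $y_q=\eta(q)^{-1}\beta_{\chi\eta}$ and $z_q=-\eta(q)^{-1}\alpha_{\chi\eta}$, which we take as the columns of a $2t\times m$ matrix $A$ over $\bL$. A non-trivial $\Qb$-linear combination of the rows of $A$ has entries
\begin{equation}\label{eq:entries}
\widehat\phi_1(\eta)\,\beta_{\chi\eta}-\widehat\phi_2(\eta)\,\alpha_{\chi\eta},
\end{equation}
where $\phi_1,\phi_2:\Delta\to\Qb$ are supported on $B$ and not both zero, and $\widehat\phi$ denotes the Fourier transform.

The vector $\tau u_{\chi\eta}$ is an eigenvector for $\chi^{-1}\eta$, and $\chi^{-1}\ne\chi$ since $h$ is odd. The $2m$ vectors $u_{\chi\eta}$ and $\tau u_{\chi\eta}$ are thus linearly independent over $\Qb$. By Theorem~\ref{thm:BB}, so are the $2m$ numbers $\alpha_{\chi\eta}$ and $\beta_{\chi\eta}$. As $m$ is prime, the Fourier transform of a non-zero function supported on $t$ points has at most $t-1$ zeros (see \cite[Thm.~1.1]{tao}). The entries \eqref{eq:entries} therefore span a space of dimension at least $m-t+1$. From $t\leqslant2c-1$ we get $m\geqslant t(4t-1)$, that is, $m-t+1>2t(2t-1)$. Lemma~\ref{lem:rank}(ii) gives $\rk A=2t$, which is the claim.

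The function $(s,q)\mapsto b(s)$ on $\Gal(H/\Q)\times B$ is a sum of functions \eqref{eq:chi-space} with $\chi\ne1$. Hence some $\Qb_p$-linear combination $a$ of the $a_\psi$ with $\psi_{|C}\ne1$ satisfies $\one_Pa=\one_Pb$ on $\Sigma$. By \eqref{eq:type} and \eqref{eq:orth}, $R(\one_P\,\ell(a))=\Psi_{P,b}$.
\end{proof}

\subsection{The codimension of the degeneracy locus}

\begin{theorem}\label{thm:codim}
If $k$ is $c$-large at $p$, then $\sD$ has codimension at least $c$ in $L$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:partition}. Let $\sP$ be a partition of $S$ into $r\geqslant2$ parts, let $P_0$ and $g$ be as in Lemma~\ref{lem:CM}, and let $j$ be the number of parts $P\ne P_0$ with $t(P)\leqslant2c-1$. That lemma provides
\[
N_1=\sum_{P\ne P_0}t(P)\geqslant j+2c\,(r-1-j)
\]
forms $\Phi_{P,q}$ and as many elements $\pi_w$, such that $\vartheta_g$ sends their matrix of values to an invertible matrix $A_1$.

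Choose a sign $\varepsilon_0$ such that at least half of the $j$ parts above contain a prime $v$ with $\varepsilon(v)=\varepsilon_0$. Let $P$ run over these parts, and let $b$ run over a basis of the $(h-1)$-dimensional space of elements of $W$ supported on the coset of sign $\varepsilon_0$. This gives
\[
N_2\geqslant(h-1)\,j/2\geqslant(2c-1)\,j
\]
functions $\one_Pb$ on $\Sigma$. They are linearly independent, since the parts are disjoint and $\Sigma_v$ maps onto that coset when $\varepsilon(v)=\varepsilon_0$. They have sum zero, and they are supported on $\{\sigma\mid\varepsilon(\sigma)=\varepsilon_0\}$, which is in bijection with the set of archimedean places of $k$. For a unit $u$ we have
\[
\vartheta_\infty(\Psi_{P,b}(u))=\sum_{\sigma\in\Sigma}\one_P(\sigma)b(\sigma)\log|\sigma u|.
\]
By Dirichlet's Unit Theorem, there are $N_2$ units such that $\vartheta_\infty$ sends the matrix of values of our forms $\Psi_{P,b}$ at these units to an invertible matrix $A_2$.

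Let $A$ be the square matrix of size $N_1+N_2$ obtained by evaluating all the chosen forms at the chosen $\pi_w$ and at the chosen units. Its entries lie in $\bL$. By Lemma~\ref{lem:dihedral} all these forms belong to $\sum_PR(\one_PL)$, so $\rho(\sP)\geqslant\rk A$.

By \eqref{eq:type} and \eqref{eq:theta}, $\vartheta_g$ kills the columns indexed by units. It also kills the rows indexed by the $\Psi_{P,b}$, because $\vartheta_g(\sigma u)$ is constant on each $\Sigma_v$ while $b$ has sum zero there. Thus
\[
\vartheta_g(A)=\begin{pmatrix}A_1&0\\0&0\end{pmatrix},\qquad
\vartheta_\infty(A)=\begin{pmatrix}*&*\\ *&A_2\end{pmatrix}.
\]
The coefficient of $y^{N_2}$ in $\det(\vartheta_g(A)+y\,\vartheta_\infty(A))$ is $\det A_1\det A_2\ne0$. Hence the substitution $\vartheta_g+y\,\vartheta_\infty$ sends $A$ to an invertible matrix for some $y\in\R$, and Lemma~\ref{lem:rank}(i) yields
\[
\rho(\sP)\geqslant\rk A\geqslant\tfrac12(N_1+N_2)\geqslant c\,(r-1).\qedhere
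\]
\end{proof}

\begin{remark}\label{rem:hyperplane}
\begin{enumerate}[(i)]
\item Some hypothesis on $k$ is needed. Suppose that $k$ is imaginary abelian with exactly two primes above $p$, both fixed by $\tau$. Then $\tau$ acts trivially on $U$, so $\sL_\ell=0$ for every anticyclotomic $\ell$. These characters form a hyperplane of $L$.
\item The dimension $d$ of $L$ plays no role in the proof, which is why Leopoldt's Conjecture is not required.
\end{enumerate}
\end{remark}

\section{Applications to Iwasawa modules}

The localization $\Lambda_\ga$ of $\Lambda$ at its augmentation ideal is a regular local ring of dimension $d$ with residue field $\Q_p$. We bound the dimension of $X_\ga$ from above, and its number of generators from below.

\subsection{The tangent cone at the trivial character}\label{sec:cone}
The following is an arithmetic counterpart of Libgober's inclusion of the tangent cone of a characteristic variety in the resonance variety \cite{libgober}. The relations used in its proof are those defining the Koszul modules of Papadima and Suciu \cite{papadima-suciu}.

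\begin{proposition}\label{prop:cone}
If $|S|\geqslant2$, then the Krull dimension of $X_\ga$ is at most $\dim\sD$.
\end{proposition}

\begin{proof}
Let $\cG$ be the Galois group over $k$ of the maximal unramified abelian pro-$p$ extension of $\tk$. It is an extension of $\Gamma$ by $X$, and its decomposition groups at primes $v\in S$ are abelian, since an unramified extension of an abelian extension of $k_v$ is abelian over $k_v$. As $\cG/\ga X$ is a central extension of $\Gamma$, the commutator induces a linear map
\[
\delta:{\textstyle\bigwedge^2}\,\Gamma\longrightarrow X/\ga X ,
\]
which vanishes on $\bigwedge^2\Gamma_v$ for the decomposition group $\Gamma_v\subseteq\Gamma$ of each $v\in S$. The cokernel of $\delta$ is the kernel of $\cG^{\mathrm{ab}}\to\Gamma$. It is finite, because $\cG^{\mathrm{ab}}$ is a finitely generated $\Z_p$-module with maximal torsion-free quotient $\Gamma$. Moreover, the metabelian group $\cG$ satisfies the Jacobi identity, which gives, for $\gamma_1,\gamma_2,\gamma_3\in\Gamma$,
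\begin{equation}\label{eq:jacobi}
(\gamma_1-1)\delta(\gamma_2\wedge\gamma_3)+(\gamma_2-1)\delta(\gamma_3\wedge\gamma_1)+(\gamma_3-1)\delta(\gamma_1\wedge\gamma_2)=0\quad\text{in }\ga X/\ga^2X .
\end{equation}

Consider $M=\bigoplus_{i\geqslant0}(\ga^iX/\ga^{i+1}X)\otimes_{\Z_p}\Qb_p$. It is a graded module over $\Sym(\Gamma\otimes\Qb_p)$, the coordinate ring of $L$, and it is generated by the image of $\delta$. By the theory of Hilbert--Samuel polynomials it has the same dimension as $X_\ga$. So it suffices to show that every non-zero $\ell$ in the support of $M$ lies in $\sD$.

Composing $\delta$ with a non-zero linear form on the fibre of $M$ at $\ell$ gives a non-zero alternating form $\omega\in\bigwedge^2L$, which vanishes on each $\Gamma_v$. By \eqref{eq:jacobi} we have $\ell\wedge\omega=0$, so $\omega=\ell\wedge\ell'$ for some $\ell'\in L$ not proportional to $\ell$. The components $\ell_v$ and $\ell'_v$ are then linearly dependent for every $v\in S$. If some $\ell_v$ is zero, then $\ell\in\sD$. Otherwise $\ell'=x\ell$ for a non-constant function $x$, and again $\ell\in\sD$.
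\end{proof}

\subsection{Coinvariants}\label{sec:coinvariants}
The next estimate is a classical count from central class field theory. When $p$ splits completely, Fujii used a count of this kind to show that $X\ne0$ for totally imaginary fields of degree at least $8$ (see \cite{yanagisawa}).

\begin{proposition}\label{prop:coinvariants}
If $k$ is totally imaginary, then
\[
\rk_{\Z_p}(X/\ga X)\geqslant\binom{n/2+1}{2}-\sum_{v\in S}\binom{n_v+2}{2}.
\]
\end{proposition}

\begin{proof}
Let $G_S$ be the Galois group of the maximal extension of $k$ unramified outside $p$, and let $\gX$ be the maximal abelian pro-$p$ quotient of $\ker(G_S\to\Gamma)$. The Hochschild--Serre spectral sequence gives an exact sequence
\[
\rH_2(G_S,\Z_p)\longrightarrow{\textstyle\bigwedge^2}\,\Gamma\longrightarrow\gX/\ga\gX .
\]
By the global Euler characteristic formula \cite[Chap.~VIII, \S7]{NSW}, the first term has rank $d-n/2-1$. In particular $d\geqslant n/2+1$, and
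\[
\rk_{\Z_p}(\gX/\ga\gX)\geqslant\binom d2-\Big(d-\frac n2-1\Big)\geqslant\binom{n/2+1}{2}.
\]

Let $\cH$ be the quotient of $G_S$ which is the central extension of $\Gamma$ by $\gX/\ga\gX$, and let $\cH_v\subseteq\cH$ be a decomposition group at $v\in S$. By local class field theory $\cH_v^{\mathrm{ab}}$ has rank at most $n_v+1$, and the commutator subgroup of $\cH_v$ is a quotient of $\bigwedge^2\cH_v^{\mathrm{ab}}$. Hence $\cH_v\cap(\gX/\ga\gX)$ has rank at most $n_v+1+\binom{n_v+1}{2}=\binom{n_v+2}{2}$. Being central, this intersection does not depend on the choice of $\cH_v$. The kernel of $\gX/\ga\gX\to X/\ga X$ is generated by the images of the inertia groups of $\gX$ above $p$, so it lies in the sum of these intersections.
\end{proof}

\subsection{Pseudo-null submodules}
Let $X^{(c)}\subseteq X$ be the submodule of elements whose annihilator has height at least $c$. Thus $X^{(2)}$ is the maximal pseudo-null submodule.

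\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $c\geqslant2$, and let $k$ be a number field of degree $n$ which is $c$-large at $p$. Then
\[
X^{(c)}_\ga=X_\ga\qquad\text{and}\qquad\rk_{\Z_p}\big(X^{(c)}/\ga X^{(c)}\big)>\frac{n^2}{9}.
\]
In particular, for every prime $p$ there is a number field $k_0$ of degree $518$ such that the weak form of Greenberg's Generalized Conjecture holds at $p$ for every number field containing $k_0$.
\end{theorem}

\begin{proof}
As $p$ splits completely in $KF$, we have $|S|\geqslant2$. By Proposition~\ref{prop:cone} and Theorem~\ref{thm:codim}, $X_\ga$ has dimension at most $d-c$. Hence every prime in the support of $X$ which is contained in $\ga$ has height at least $c$. The associated primes of $X/X^{(c)}$ are the associated primes of $X$ of height less than $c$. None of them is contained in $\ga$, so $X^{(c)}_\ga=X_\ga$.

It follows that $X^{(c)}/\ga X^{(c)}$ and $X/\ga X$ have the same rank. We have $m\geqslant37$ and $h\geqslant7$, so $n\geqslant518$ and $n_v\leqslant[k:KF]\leqslant n/74$ for all $v\in S$. Therefore
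\[
\sum_{v\in S}\binom{n_v+2}{2}\leqslant\sum_{v\in S}\frac{n_v(n_v+5)}{2}\leqslant\frac{n^2}{148}+\frac{5n}{2}<\frac{n^2}{80},
\]
and Proposition~\ref{prop:coinvariants} shows that the rank exceeds $n^2/8-n^2/80>n^2/9$. For the last assertion, take $k_0=HF$ as in Lemma~\ref{lem:exist}, with $c=2$, $h=7$ and $m=37$.
\end{proof}

\begin{remark}
The theorem also holds for the quotient $X'$ of $X$ corresponding to extensions in which the primes above $p$ split completely. Indeed, the support of $X'$ is contained in that of $X$, and the proof of Proposition~\ref{prop:coinvariants} bounds the full decomposition groups.
\end{remark}

\subsection{Varying the prime}\label{sec:varying}

\subsubsection{An example}
The primes $149$ and $223$ are congruent to $1$ modulo $37$. As in Lemma~\ref{lem:exist}, every other prime splits completely in some subfield of degree $37$ of $\Q(\mu_{149\cdot223})$. The field $K=\Q(\sqrt{-71})$ has class number $7$, so its Hilbert class field $H$ is dihedral of degree $14$. Consequently, a number field containing $H(\mu_{149\cdot223})$ is $2$-large at every prime $p\ne149,223$ which splits in $K$ into non-principal ideals. These primes have density $3/7$, and they include $2$, $3$ and $5$.

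\subsubsection{Sets of primes of large density}

\begin{corollary}
For every $\epsilon>0$ there are a number field $k_\epsilon$ and a set of primes of density greater than $1-\epsilon$ such that the weak form of Greenberg's Generalized Conjecture holds at all these primes for all number fields containing $k_\epsilon$.
\end{corollary}

\begin{proof}
Choose imaginary quadratic fields $K_1,\ldots,K_r$ generating a field of degree $2^r$, and dihedral fields $H_i\supset K_i$ of degree $14$ (Lemma~\ref{lem:exist}). The $H_i$ are linearly disjoint. Indeed, every Galois subfield of $H_i$ other than $\Q$ contains $K_i$, whereas by induction the maximal abelian subfield of $H_1\cdots H_{i-1}$ is $K_1\cdots K_{i-1}$. Let $k_\epsilon=H_1\cdots H_r(\mu_{149\cdot223})$. Every number field containing it is $2$-large at each prime which is unramified in $k_\epsilon$ and whose Frobenius has order $7$ in some $H_i$. By Chebotarev's Theorem these primes have density $1-(4/7)^r$, and it remains to take $r$ large and to apply Theorem~\ref{thm:main}.
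\end{proof}

\subsection{Semi-simple $\Z_p$-extensions}
Let $k_\infty/k$ be a $\Z_p$-extension, and let $X'(k_\infty)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $k_\infty$ in which the primes above $p$ split completely. Following Jaulent and Sands, $k_\infty/k$ is called \emph{arithmetically semi-simple} if no prime above $p$ splits completely in it and the $\Gal(k_\infty/k)$-coinvariants of $X'(k_\infty)$ are finite. The unramified Iwasawa module of $k_\infty$ is then semi-simple at the trivial character \cite[Prop.~6]{jaulent-sands}. Theorem~\ref{thm:codim} produces whole projective spaces of such extensions.

\begin{corollary}
If $k$ is $c$-large at $p$, then it has a $\Z_p^c$-extension all of whose $\Z_p$-subextensions are arithmetically semi-simple.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:codim}, the $c$-dimensional subspaces of $L$ meeting the cone $\sD$ only at $0$ form a non-empty Zariski open subset of the Grassmannian. This subset has a $\Q_p$-rational point, which defines a $\Z_p^c$-extension of $k$. A $\Z_p$-subextension $k_\infty$ is cut out by some $\ell\notin\sD$. No component $\ell_v$ is zero, so no prime above $p$ splits completely in $k_\infty$. By \cite[Prop.~4.5(2)]{kataoka}, the rank of the coinvariants of $X'(k_\infty)$ is the rank of the largest subextension of $\tk/k_\infty$ in which the primes above $p$ split completely. This is
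\[
\dim\{\ell'\in L\mid\ell'_v\in\Qb_p\ell_v\text{ for all }v\in S\}-1,
\]
which is zero because $\ell\notin\sD$.
\end{proof}

\end{document}
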